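# A short proof of the large deviation principle for diffusions with Lipschitz oblique reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kobylanski used viscosity solutions to prove the small-noise large deviation principle for diffusions reflected along a Lipschitz oblique field in a bounded $W^{2,\infty}$ domain. We deduce the full theorem from Schilder's theorem and one pathwise inequality, obtained directly from Itô's formula. The same inequality gives uniqueness for the controlled equation and compactness of the level sets of the rate function.

## 1. The theorem

We make the following assumptions.

- **(H1)** $O\subset\mathbb R^d$ is a bounded open set of class $W^{2,\infty}=C^{1,1}$, with outward unit normal $n$.
- **(H2)** $\gamma:\mathbb R^d\to\mathbb R^d$ is Lipschitz, and $\gamma\cdot n\ge c_0>0$ on $\partial O$.
- **(H3)** $b:[0,T]\times\overline O\to\mathbb R^d$ and $\sigma:[0,T]\times\overline O\to\mathbb R^{d\times m}$ are continuous, and Lipschitz in space uniformly in time. The Borel functions $b_\varepsilon,\sigma_\varepsilon$ converge uniformly to $b,\sigma$ as $\varepsilon\to0$.

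The matrix $\sigma$ may be degenerate. Only the boundary values of $\gamma$ matter, so we take $\gamma$ bounded. Throughout, $\|\cdot\|$ is the supremum norm.

Fix $x\in\overline O$, and let $W$ be an $m$-dimensional Brownian motion on a filtered probability space. A solution of
$$
dX^\varepsilon_s=b_\varepsilon(s,X^\varepsilon_s)\,ds+\varepsilon\sigma_\varepsilon(s,X^\varepsilon_s)\,dW_s-\gamma(X^\varepsilon_s)\,d\ell^\varepsilon_s,\qquad X^\varepsilon_0=x, \tag{1}
$$
is a continuous adapted pair $(X^\varepsilon,\ell^\varepsilon)$ such that $X^\varepsilon$ stays in $\overline O$, while $\ell^\varepsilon$ starts at $0$, is nondecreasing, and increases only when $X^\varepsilon\in\partial O$.

Let $H$ be the set of absolutely continuous $h:[0,T]\to\mathbb R^m$ with $h_0=0$ and $\dot h\in L^2$. Put $I(h)=\frac12\int_0^T|\dot h_s|^2ds$ on $H$, and $I=\infty$ elsewhere. For $h\in H$, the controlled equation is
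$$
dY_s=\big(b(s,Y_s)+\sigma(s,Y_s)\dot h_s\big)\,ds-\gamma(Y_s)\,d\mu_s,\qquad Y_0=x, \tag{2}
$$
with the same requirements on the deterministic pair $(Y,\mu)$.

**Theorem.** *Assume (H1)–(H3), and for each $\varepsilon>0$ let $(X^\varepsilon,\ell^\varepsilon)$ be any solution of (1).*

1. *For every $h\in H$, equation (2) has a solution, and the path $Y=:\Phi(h)$ is unique.*
2. *The function $\lambda(g)=\inf\{I(h):h\in H,\ \Phi(h)=g\}$ has compact level sets in $C([0,T];\overline O)$.*
3. *For every open set $G$ and closed set $F$ in $C([0,T];\overline O)$,*
$$
\liminf_{\varepsilon\to0}\varepsilon^2\log\mathbb P(X^\varepsilon\in G)\ge-\inf_G\lambda,\qquad
\limsup_{\varepsilon\to0}\varepsilon^2\log\mathbb P(X^\varepsilon\in F)\le-\inf_F\lambda .
$$

This contains Theorem 1.1 of Kobylanski [10]. Her initial time $t$ becomes $0$ by a time shift, and her control is $\alpha=-\dot h$. Her reflection term is $k=\int\gamma(X)\,d\ell$, with $\ell=|k|$ under the normalization $|\gamma|=1$ on $\partial O$.

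She also assumes that $b_\varepsilon,\sigma_\varepsilon$ are continuous and uniformly Lipschitz in space, and takes $X^\varepsilon$ to be the strong solution given by Dupuis and Ishii [7]. We use only the fact that $X^\varepsilon$ satisfies (1).

## 2. Previous work and what is new

Anderson and Orey [1] and Doss and Priouret [5] proved large deviation principles for reflected diffusions with smooth boundary data. Dupuis and Ishii [6] gave conditions under which the Skorokhod map is Lipschitz, which allows a reduction to an equation without reflection. Liang [11] treated normal reflection and degenerate noise by Euler approximation.

For Lipschitz oblique fields in $W^{2,\infty}$ domains the theorem is due to Kobylanski [10], and I know of no other proof under these hypotheses. Her proof uses single and multiple optimal stopping, obstacle problems, a strong comparison theorem for viscosity solutions, and a separate stability theory for (2).

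The usual modern shortcut is the weak convergence method [3, 13], applied to reflected equations in [9, 14, 15]. It rests on a variational representation for functionals of Brownian motion. One writes the solution as such a functional, identifies its controlled version by Girsanov's theorem, and proves that (2) is well posed. One then proves two convergence statements, one for deterministic controls and one for random controls.

**What is new** is the direct proof of the Proposition in Section 4, and the resulting reduction of the theorem to a single stability estimate. The argument uses no PDE, variational representation, change of measure, time discretization, tightness estimate or Skorokhod map. It rests on two choices.

- We measure $X^\varepsilon-Y$ in a quadratic form evaluated along the *deterministic* path $Y$. This path has bounded variation, so Lipschitz regularity of the form suffices for Itô's formula.
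- We subtract a corrector $S_s(\varepsilon W_s-h_s)$, where $S_s$ is a smooth approximation of $\sigma(s,Y_s)$. The remaining noise coefficient is then bounded by a multiple of the distance being estimated, plus a small error.

The other ideas are classical. Deducing a large deviation principle from an estimate like the Proposition is Azencott's method [2]. The matrix field of Lemma 1 and the control of the local time by a test function come from Lions and Sznitman [12]. For Lipschitz matrix fields along paths of bounded variation, see also [8]. The penalization in Lemma 2 follows [7, 12]. Our logarithm is a variant of the device in [4, Lemma 5.6.18].

Besides Itô calculus and elementary analysis, we use two textbook facts.

**Schilder's theorem** [4, Theorem 5.2.3]. On the space of continuous paths $[0,T]\to\mathbb R^m$ starting at $0$, the family $\varepsilon W$ satisfies the bounds in part 3 with $I$ in place of $\lambda$. The sets $H_R=\{I\le R\}$ are compact.

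**The exponential martingale inequality.** If $M$ is a continuous martingale with $M_0=0$ and $\langle M\rangle_T\le K$, then $\mathbb P(\sup_{s\le T}M_s\ge r)\le e^{-r^2/(2K)}$ for $r>0$. This is the maximal inequality for $\exp(\theta M-\theta^2\langle M\rangle/2)$ with $\theta=r/K$.

## 3. Two elementary lemmas

Patch the local equations of $\partial O$ with a partition of unity. This gives $\phi\in C^{1,1}(\mathbb R^d)$ that is negative in $O$, positive outside $\overline O$, and constant outside a compact set, and whose gradient on $\partial O$ is a positive multiple of $n$. By (H2), we can scale $\phi$ so that $\nabla\phi\cdot\gamma\ge2$ on $\partial O$. For a small $a>0$ and a sufficiently fine mollification $\psi\in C^\infty$ of $\phi$, we then have
$$
\nabla\phi\cdot\gamma\ge1\ \text{ on }\{|\phi|\le a\},\qquad \nabla\psi\cdot\gamma\ge1\ \text{ on }\partial O. \tag{3}
$$

**Lemma 1.** *There are a Lipschitz field $A$ of symmetric, uniformly positive definite matrices on $\overline O$ and a constant $C$ such that, for $y\in\partial O$ and $z\in\overline O$,*
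$$
(z-y)\cdot A(y)\gamma(y)\le C|z-y|^2,\qquad (z-y)\cdot A(z)\gamma(y)\le C|z-y|^2. \tag{4}
$$

*Proof.* Put
$$
\nu=\nabla\phi,\qquad \Pi=\mathrm{Id}-\frac{\gamma\nu^{\top}}{\max(1,\gamma\cdot\nu)},\qquad A=\Pi^{\top}\Pi+\nu\nu^{\top}.
$$
The field $A$ is Lipschitz and symmetric. It is uniformly positive definite because $u\cdot Au=|\Pi u|^2+(\nu\cdot u)^2$ and $|u|\le|\Pi u|+\|\gamma\|\,|\nu\cdot u|$.

On $\partial O$ we have $\Pi\gamma=0$, so $A\gamma=(\gamma\cdot\nu)\nu$ is a bounded positive multiple of $\nu$. Since $\phi(z)\le0=\phi(y)$, Taylor's formula gives $(z-y)\cdot\nu(y)\le C|z-y|^2$. This proves the first inequality. The second follows because $A$ is Lipschitz. ∎

**Lemma 2.** *For every $h\in H$, equation (2) has a solution.*

*Proof.* Extend $b,\sigma$ to bounded continuous functions on $[0,T]\times\mathbb R^d$. For $j\ge1$, Carathéodory's existence theorem gives a solution on $[0,T]$ of the ordinary differential equation
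$$
\dot Y^j=b(s,Y^j)+\sigma(s,Y^j)\dot h-v^j\gamma(Y^j),\qquad v^j=j\phi^+(Y^j),\qquad Y^j_0=x .
$$
Let $q=\|\nabla\phi\|\,(\|b\|+\|\sigma\|\,|\dot h|)\in L^2$. Until $\phi(Y^j)$ reaches $a$, (3) gives
$$
\frac{d}{ds}\big(j\phi^+(Y^j)^2\big)=2v^j\,\nabla\phi(Y^j)\cdot\dot Y^j\le2v^jq-2(v^j)^2\le q^2-(v^j)^2 .
$$
Hence
$$
j\phi^+(Y^j_s)^2+\int_0^s(v^j)^2\le\int_0^Tq^2. \tag{5}
$$
For large $j$, the level $a$ is therefore never reached, and (5) holds on $[0,T]$.

Thus $v^j$ and $\dot Y^j$ are bounded in $L^2$. Along a subsequence, $Y^j\to Y$ uniformly and $v^j\to v\ge0$ weakly in $L^2$. Passing to the limit in the integrated equation gives (2) with $\mu_s=\int_0^sv$. By (5), $Y$ stays in $\overline O$. Finally,
$$
\int_0^Tv\,\phi^-(Y)=\lim_j\int_0^Tv^j\phi^-(Y^j)=0,
$$
so $\mu$ increases only when $Y\in\partial O$. ∎

## 4. The estimate

**Proposition.** *Let $h\in H$, let $(Y,\mu)$ be any solution of (2), and let $\delta,R>0$. There is $\eta>0$ such that, for all small $\varepsilon$,*
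$$
\mathbb P\big(\|\varepsilon W-h\|<\eta,\ \|X^\varepsilon-Y\|\ge\delta\big)\le e^{-R/\varepsilon^2}.
$$

*Proof.* Let $\rho\in(0,1)$, to be chosen at the end. The function $s\mapsto\sigma(s,Y_s)$ is continuous, so there is a matrix-valued polynomial $S$ with $|S_s-\sigma(s,Y_s)|\le\rho$ on $[0,T]$. Put
$$
\eta=\frac{\rho^2}{1+\|S\|+\|\dot S\|}.
$$
Take $\varepsilon\le1$ so small that $\|b_\varepsilon-b\|+\|\sigma_\varepsilon-\sigma\|\le\rho$, and write $X,\ell$ for $X^\varepsilon,\ell^\varepsilon$. The constants $C,K$ below are deterministic. They may depend on $O,\gamma,b,\sigma,T,h,\mu$, but **not on $\rho$, $S$ or $\varepsilon$**.

Define
$$
w=\varepsilon W-h,\qquad U=X-Y-Sw,\qquad A_s=A(Y_s),\qquad V_s=\rho^2+U_s\cdot A_sU_s .
$$
We work on $[0,\tau]$, where $\tau=T\wedge\inf\{s:|w_s|\ge\eta\}$. There,
$$
|Sw|+|\dot Sw|\le\rho^2,\qquad\text{and hence}\qquad \rho+|U|+|X-Y|\le C\sqrt V. \tag{6}
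$$

*The equation for $U$.* By (1) and (2),
$$
dU=\beta\,ds+\varepsilon\Sigma\,dW-\gamma(X)\,d\ell+\gamma(Y)\,d\mu,
$$
where
$$
\beta=b_\varepsilon(s,X)-b(s,Y)+\big(S-\sigma(s,Y)\big)\dot h-\dot Sw,\qquad \Sigma=\sigma_\varepsilon(s,X)-S .
$$
The Lipschitz bounds in (H3), the choices of $S$ and $\varepsilon$, and (6) give
$$
|\beta|\le C(1+|\dot h|)\sqrt V,\qquad |\Sigma|\le C\sqrt V. \tag{7}
$$
Since $U$ differs from $X-Y$ by at most $\rho^2$, (4) and (6) give
$$
\begin{aligned}
-U\cdot A_s\gamma(X)&\le C(|X-Y|^2+\rho^2)\le CV&&\text{when }X\in\partial O,\\
U\cdot A_s\gamma(Y)&\le C(|X-Y|^2+\rho^2)\le CV&&\text{when }Y\in\partial O.
\end{aligned} \tag{8}
$$

*Itô's formula.* Since $A$ is Lipschitz, the continuous path $s\mapsto A_s$ has bounded variation, with
$$
|dA_s|\le C|dY_s|\le C\big((1+|\dot h|)\,ds+d\mu\big).
$$
The product rule and (6)–(8) therefore yield
$$
\begin{aligned}
dV&=2A_sU\cdot dU+U\cdot(dA_s)U+\varepsilon^2\operatorname{tr}(\Sigma^{\top}A_s\Sigma)\,ds\\
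&\le CV\big((1+|\dot h|)\,ds+d\mu+d\ell\big)+2\varepsilon\,A_sU\cdot\Sigma\,dW .
\end{aligned}
$$
The inequality means that the right side minus the left side is the differential of a nondecreasing process. By concavity of the logarithm, $d\log V\le dV/V$. As $V_0=\rho^2$, we obtain
$$
\log V_s\le\log\rho^2+C+C\ell_s+\varepsilon\int_0^s\frac{2\,\Sigma^{\top}A(Y)U}{V}\cdot dW. \tag{9}
$$
Itô's formula for $\psi(X)$, together with (3), bounds the local time:
$$
\ell_s\le\int_0^s\nabla\psi(X)\cdot\gamma(X)\,d\ell\le C+\varepsilon\int_0^s\sigma_\varepsilon(r,X_r)^{\top}\nabla\psi(X_r)\cdot dW_r. \tag{10}
$$

*Conclusion.* The stochastic integrand in (9) is bounded by $C$, by (6) and (7), and so is the one in (10). Insert (10) into (9) and use $|X-Y|\le C\sqrt V$. This gives a constant $K$ and a continuous martingale $M$, stopped at $\tau$, with $M_0=0$ and, almost surely,
$$
\boxed{\ |X_s-Y_s|\le K\rho\,e^{\varepsilon M_s}\quad(s\le\tau),\qquad \langle M\rangle_T\le K.\ }
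$$
Since $K$ does not depend on $\rho$, we can choose $\rho$ so that $\log\frac{\delta}{K\rho}\ge\sqrt{2KR}$. On the event in the statement we have $\tau=T$, and therefore $\sup_sM_s\ge\sqrt{2KR}/\varepsilon$. By the exponential martingale inequality, this has probability at most $e^{-R/\varepsilon^2}$. ∎

## 5. Proof of the theorem

**Uniqueness and continuity.** Let $Y,Y'$ be solutions of (2) for $h,h'\in H$. Let $\delta>0$ and $R>I(h')$. The Proposition gives a radius $\eta$ for $(h,Y,\delta,R)$ and a radius $\eta'$ for $(h',Y',\delta,R)$. We claim that
$$
\|h'-h\|<\eta\quad\Longrightarrow\quad\|Y'-Y\|<2\delta. \tag{11}
$$
Indeed, the open set $\{f:\|f-h\|<\eta,\ \|f-h'\|<\eta'\}$ then contains $h'$. By Schilder's lower bound, $\varepsilon W$ lies in this set with probability greater than $2e^{-R/\varepsilon^2}$ for small $\varepsilon$. By the Proposition, some outcome therefore satisfies both $\|X^\varepsilon-Y\|<\delta$ and $\|X^\varepsilon-Y'\|<\delta$. This proves (11).

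Taking $h'=h$ and letting $\delta\to0$ gives uniqueness. With Lemma 2, this proves part 1. For fixed $R$ the radius $\eta$ does not depend on $h'$, so (11) also shows that $\Phi$ is continuous on $\{I<R\}$ for every $R$.

**Compact level sets.** Each $\Phi(H_R)$ is now a continuous image of a compact set. Hence, for $r\ge0$, the set
$$
\{\lambda\le r\}=\bigcap_{R>r}\Phi(H_R)
$$
is compact. This proves part 2.

**Lower bound.** Let $G$ be open and let $h\in H$ satisfy $\Phi(h)\in G$. Choose $\delta>0$ such that $G$ contains the open $\delta$-ball about $\Phi(h)$, and choose $R>I(h)$. With $\eta$ from the Proposition, for small $\varepsilon$,
$$
\mathbb P(X^\varepsilon\in G)\ge\mathbb P(\|\varepsilon W-h\|<\eta)-e^{-R/\varepsilon^2}.
$$
Since $R>I(h)$, Schilder's lower bound gives $\liminf\varepsilon^2\log\mathbb P(X^\varepsilon\in G)\ge-I(h)$. Optimizing over $h$ gives the first bound in part 3.

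**Upper bound.** Let $F$ be closed. We may assume $\inf_F\lambda>0$, and we fix $0<R<\inf_F\lambda$. For each $h\in H_R$ we have $\Phi(h)\notin F$, so some open ball about $\Phi(h)$, of radius $\delta_h>0$, misses $F$. Let $\eta_h$ be the radius given by the Proposition for $(h,\Phi(h),\delta_h,R)$.

Finitely many of the open balls $\{f:\|f-h\|<\eta_h\}$, say $N$ of them, cover the compact set $H_R$. Let $D$ be their union. For small $\varepsilon$, the Proposition gives
$$
\mathbb P(X^\varepsilon\in F)\le\mathbb P(\varepsilon W\notin D)+Ne^{-R/\varepsilon^2}.
$$
The complement of $D$ is closed, and $I>R$ on it. Schilder's upper bound therefore gives $\limsup\varepsilon^2\log\mathbb P(X^\varepsilon\in F)\le-R$. Letting $R\uparrow\inf_F\lambda$ completes the proof. ∎
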